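\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\it Proof. }}{\hfill$\blacksquare$\par\medskip}
\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{A classification of the polylogarithmic Mahler measures of Condon--Rogers type, and their closed forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
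\maketitle

\begin{abstract}
Rogers generalized an identity of Condon by expressing the Mahler measure of $1+x+\frac v2(1-x)(y+z)$ through trilogarithms. We determine all complex polynomials $A$ and $B$ for which the Mahler measure of $A(x)+\frac v2B(x)(y+z)$ is a polylogarithmic function of $v$. For these pairs we give a closed form in trilogarithms. For every other pair, no formula in multiple polylogarithms of algebraic functions holds on any interval where the measure is nonconstant.
\end{abstract}

\section{Introduction}

The subject of this paper is the three-variable Mahler measure
\begin{equation}\label{M}
M(v)=\m\left(A(x)+\frac v2B(x)(y+z)\right),\qquad v>0,
\end{equation}
where $A$ and $B$ are arbitrary nonzero complex polynomials. We will decide exactly when $M(v)$ has a closed form in polylogarithms, and we will find that closed form whenever it exists.

Here $\m(P)$ is the mean of $\log|P|$ as each variable runs over the unit circle $\T$. The oldest evaluation of the shape \eqref{M} is Smyth's formula $\m(1+x+y+z)=7\zeta(3)/2\pi^2$ \cite{Bo}. Vandervelde \cite{Va} extended it to
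\begin{equation}\label{vander}
\m\left(1+x+v(y+z)\right)=\frac4{\pi^2}\chi_3(v),\qquad 0\le v\le1,
\end{equation}
where $\chi_k(v)=\frac12\left(\Li_k(v)-\Li_k(-v)\right)$. Condon \cite{Co} proved the harder identity $\m(1+x+(1-x)(y+z))=28\zeta(3)/5\pi^2$. Rogers \cite[Theorem 3.2, Corollary 4.6]{Ro} placed it in the family
\begin{equation}\label{rogers}
\m\left(1+x+\frac v2(1-x)(y+z)\right)=\frac4{\pi^2}\int_0^1\frac{\tan^{-1}(vt)\cos^{-1}(t)}t\dd t,
\end{equation}
and he reduced this integral to polylogarithms of order at most three.

Lal\'in \cite{La2} explained such evaluations by a regulator on an auxiliary curve of genus zero. When that curve has genus one, elliptic $L$-values may appear instead, as Boyd observed numerically for $(1+x)^2+(1-x)(y+z)$; see Trieu \cite{Tr}. The genus does not decide the matter, however. Lal\'in and Nair \cite{LN} showed that Mahler's measure is unchanged when $x$ is replaced by a finite Blaschke product vanishing at the origin. This carries Eq.~\eqref{vander} and Eq.~\eqref{rogers} over to pairs $A,B$ of arbitrary degree, whose curves can have higher genus.

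The correct condition involves the rational functions
\begin{equation}\label{F}
F(x)=a+i\gamma+\sum_{k=1}^nb_k\frac{\omega_k+x}{\omega_k-x},
\qquad a\ge0,\quad\gamma\in\R,\quad b_k>0,\quad|\omega_k|=1,
\end{equation}
with $n\ge1$. Such an $F$ maps the unit disk onto the half-plane $\re w>a$. We call it a \emph{half-plane function of type} $(a,b)$, where $b=F(0)-a$.

Our main result is Theorem \ref{main}. Suppose that $|B/A|$ is not constant on $\T$. If $|B/A|=|F|$ on $\T$ for some half-plane function $F$, then $M(v)$ reduces to trilogarithms. For instance, when $av<1$,
\begin{equation}\label{intro}
M(v)=\m(A)+\frac1{\pi^2}\re\sum_{\pm}\big(W(\beta\pm\alpha,0)+W(\beta\pm\alpha,\pm2\alpha)\big),
\end{equation}
where $\tanh\alpha=av$, $\sinh\beta=bv/\sqrt{1-a^2v^2}$, and $W$ is evaluated in Eq.~\eqref{Wclosed}. Rogers's formula is the case $(a,b)=(0,1)$, and Vandervelde's is the case $(a,b)=(1,1)$. \emph{If there is no such $F$, then $M(v)$ is not polylogarithmic on any interval where it is nonconstant.} This holds even if we allow multiple polylogarithms of every weight, with arbitrary algebraic functions as arguments and coefficients.

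We know of no earlier converse of this kind. Other explicit families with parameters appear in work of Smyth \cite{Sm}, Lal\'in \cite{La1} and Condon \cite{Co}. Condon's thesis includes a four-parameter family which we have not compared with ours, so some cases of Section \ref{closed} may be equivalent to formulas of his.

\section{Preliminaries: The method, and the monodromy of polylogarithms}

Let $\mu$ be normalized arc length on $\T$. The function $M(v)-\m(A)$ depends only on the distribution of $|B/A|$ under $\mu$. For a half-plane function this distribution is an arctangent, which leads to an inverse trigonometric integral like those of \cite{Ro}.

For the converse we differentiate $M(v)$ twice and obtain a hyperelliptic integral. Its monodromy about a critical value $c$ of $|B/A|^2$ produces the period of a vanishing cycle. In Section \ref{half} we show that such a period can only be polylogarithmic if $|B/A|^2-c$ is the square of a rational function. In Section \ref{class} we combine this with the positivity and total mass of $\mu$. The use of monodromy to study integrals of algebraic densities has a precedent in work of Pakovich, Roytvarf and Yomdin \cite{PRY}.

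\begin{definition}
A holomorphic germ is \emph{polylogarithmic} if it is a finite sum of terms
\[
\alpha(t)\int_{t_0}^t\mathrm{d}\log f_1\circ\dots\circ\mathrm{d}\log f_k,\qquad k\ge0,
\]
where $\alpha,f_1,\dots,f_k$ are algebraic over $\C(t)$ and the integral is an iterated integral. A function on an open interval is polylogarithmic if it is real analytic and has a polylogarithmic germ.
\end{definition}

This class contains all logarithms and multiple polylogarithms of algebraic functions. It is closed under sums, products, differentiation, analytic continuation and algebraic changes of variable. For real $t$ it is closed under taking real parts.

\begin{lemma}\label{mono}
Let $f$ be polylogarithmic, and let $E_f$ be the complex span of its branches.
\begin{enumerate}
\item[(a)] The space $E_f$ has finite dimension, and a subgroup of finite index in the monodromy group acts on it by unipotent triangular matrices.
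\item[(b)] If every local monodromy has finite order on $E_f$, then $f$ has finitely many branches.
\end{enumerate}
\end{lemma}
\begin{proof}
Remove finitely many points from the line, and take a finite unramified cover $U$ on which the coefficients $\alpha$ are regular and the functions $f_i$ are units. We may assume that all forms come from a list $\mathrm{d}\log f_1,\dots,\mathrm{d}\log f_n$ in which the $f_i$ have linearly independent divisors. Let $\mathcal A$ be the algebra of noncommutative polynomials in $X_1,\dots,X_n$, truncated above the greatest length occurring in $f$, and put
\[
I(t)=\sum X_{i_1}\cdots X_{i_k}\int_{t_0}^t\mathrm{d}\log f_{i_1}\circ\dots\circ\mathrm{d}\log f_{i_k}\in\mathcal A.
\]
Then $f(t)=L_t(I(t))$, where the linear form $L_t$ is single valued on $U$. By Chen's composition formula \cite{Ch}, a loop $\sigma$ in $U$ replaces $I(t)$ by $I_\sigma I(t)$. Here $I_\sigma$ is multiplicative in $\sigma$, and $I_\sigma=1+\sum_iX_i\int_\sigma\mathrm{d}\log f_i+\cdots$. This proves (a).

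In case (b), loops about the punctures of $U$ act unipotently and with finite order, hence trivially. Since the divisors are independent, the linear parts of the corresponding $I_\sigma$ span all the $X_i$. These $I_\sigma$ therefore generate $\mathcal A$. It follows that $L_t(uI(t))=u_0f(t)$ for every $u\in\mathcal A$ with constant term $u_0$, so every loop in $U$ fixes $f$.
\end{proof}

Put $R=B/A$ and $g(x)=R(x)\overline{R(1/\bar x)}$. Thus $g$ is a rational function which equals $|B/A|^2$ on $\T$. Let $v_0=\min_\T|A/B|$.

\begin{lemma}\label{deriv}
We have $M(v)=\m(A)$ for $v\le v_0$. If $\lambda=v^{-2}$ is not a critical value of $g$ on $\T$, then
\begin{equation}\label{D}
\left(v\frac{\mathrm{d}}{\mathrm{d}v}\right)^2M(v)=\frac{2\sqrt\lambda}\pi D(\lambda),
\qquad\text{where}\quad D(\lambda)=\int_{g>\lambda}\frac{\mathrm{d}\mu}{\sqrt{g-\lambda}}.
\end{equation}
\end{lemma}
\begin{proof}
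Replace $y$ by $yz$ and apply Jensen's formula in $z$. This gives
\[
M(v)=\m(A)+\frac2\pi\int_\T\int_0^{\pi/2}\log^+\left(v\sqrt g\cos\theta\right)\dd\theta\dd\mu,
\]
and the first claim follows. Differentiating once, we find
\begin{equation}\label{first}
vM'(v)=\frac2\pi\int_{g>\lambda}\cos^{-1}\sqrt{\lambda/g}\dd\mu.
\end{equation}
The integrand vanishes where $g=\lambda$, so a second differentiation gives Eq.~\eqref{D}.
\end{proof}

If $g$ is constant, Eq.~\eqref{first} shows that $M(v)$ is a dilogarithmic integral for $v>v_0$. From now on we exclude this case.

Let $c$ be real, and let $\psi(s)$ be a convergent Puiseux series in $s-c$ with all exponents greater than $-1$. Define its \emph{half-integral} by
\[
\I_c\psi(\lambda)=\int_c^\lambda\frac{\psi(s)}{\sqrt{\lambda-s}}\dd s.
\]
Let $\sigma_c$ denote continuation once counterclockwise about $c$. The operator $\I_c$ sends $(s-c)^{r-1}$ to a nonzero multiple of $(\lambda-c)^{r-1/2}$. Hence it is injective, and $\sigma_c\I_c=-\I_c\sigma_c$.

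\begin{lemma}\label{var}
For small $\eta>0$ define
\[
J(\lambda)=\int_c^{c+\eta}\frac{\psi(s)\dd s}{\sqrt{s-\lambda}}\quad(\lambda<c),\qquad
K(\lambda)=\int_\lambda^{c+\eta}\frac{\psi(s)\dd s}{\sqrt{s-\lambda}}\quad(c<\lambda<c+\eta).
\]
The continuations of $J$ through the upper and lower half-planes are $K+i\I_c\psi$ and $K-i\I_c\psi$. Furthermore,
\begin{equation}\label{varK}
(\sigma_c-1)K=i\I_c(\sigma_c-1)\psi.
\end{equation}
\end{lemma}
\begin{proof}
The function $J$ is holomorphic off $[c,\infty)$. Splitting its integral at $s=\lambda$ gives the stated boundary values. Therefore $\sigma_c(K+i\I_c\psi)=K-i\I_c\psi$, which rearranges to Eq.~\eqref{varK}.
\end{proof}

\section{Mahler measures for half-plane functions, and a closed form for $W(p,q)$}\label{closed}

In this section we will evaluate $\m(F(x)+G(y)z)$ for two half-plane functions, and then specialize to $M(v)$. We begin with a form of the classical lemma of Boole and L\"owner, which also underlies the invariance theorem of \cite{LN}.

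\begin{lemma}\label{boole}
If $F$ has type $(a,b)$, then $|F|\ge a$ on $\T$, and for $u>a$
\[
\mu\left(|F|>u\right)=\frac2\pi\re\tan^{-1}\left(\frac b{\sqrt{u^2-a^2}}\right).
\]
\end{lemma}
\begin{proof}
The function $F-a$ has positive real part in the disk and is purely imaginary on $\T$. Hence $\frac2\pi\re\tan^{-1}\big((F-a)/\sqrt{u^2-a^2}\big)$ is bounded and harmonic in the disk. Its boundary values are $1$ where $|F|>u$ and $0$ where $|F|<u$. Evaluate it at $x=0$.
\end{proof}

Let $\gd(t)=\int_0^t\sech(s)\dd s$. This function is holomorphic in the strip $|\im t|<\pi/2$, and tends exponentially to $\pm\pi/2$ at its ends. For $p$ and $q$ in the strip, define
\begin{equation}
W(p,q)=\frac12\int_{-\infty}^\infty\left(\gd(t+p)\gd(t+q)-\frac{\pi^2}4\right)\tanh(t)\dd t.
\end{equation}
Then $W$ is holomorphic, and $W(p,q)=W(q,p)=-W(-p,-q)$.

\begin{theorem}\label{two}
Let $F$ and $G$ have types $(a,b)$ and $(c,d)$, where $a<c$ and at least one of $b,d$ is real. Put $\Delta=\sqrt{c^2-a^2}$, and choose $\alpha,\beta,\delta$ in the strip with
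\[
\sinh\alpha=a/\Delta,\qquad\sinh\beta=b/\Delta,\qquad\cosh\delta=d/\Delta.
\]
Then
\begin{equation}\label{twoeq}
\m\left(F(x)+G(y)z\right)=\log|c+d|+\frac1{\pi^2}\re\sum_{\epsilon,\eta=\pm1}W(\beta+\epsilon\alpha,\eta\delta+\epsilon\alpha).
\end{equation}
\end{theorem}
\begin{proof}
By Jensen's formula the left-hand side is the mean of $\max(\log|F(x)|,\log|G(y)|)$, which equals
\[
\m(G)+\int_0^\infty\mu(|F|>u)\,\mu(|G|<u)\frac{\mathrm{d}u}u.
\]
Since $G$ has no zeros or poles in the open disk, $\m(G)=\log|c+d|$. By Lemma \ref{boole} the integral is $\frac4{\pi^2}\re U$, where
\[
U=\int_c^\infty\tan^{-1}\left(\frac b{\sqrt{u^2-a^2}}\right)\tan^{-1}\left(\frac{\sqrt{u^2-c^2}}d\right)\frac{\mathrm{d}u}u.
\]
Substitute $u^2=a^2+\Delta^2\cosh^2t=c^2+\Delta^2\sinh^2t=\Delta^2\cosh(t+\alpha)\cosh(t-\alpha)$. The three factors become
\begin{align*}
\tan^{-1}(\sinh\beta/\cosh t)&=\tfrac12\left(\gd(t+\beta)-\gd(t-\beta)\right),\\
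\tan^{-1}(\sinh t/\cosh\delta)&=\tfrac12\left(\gd(t+\delta)+\gd(t-\delta)\right),\\
\mathrm{d}u/u&=\tfrac12\left(\tanh(t+\alpha)+\tanh(t-\alpha)\right)\dd t.
\end{align*}
Their product is even in $t$, so
\[
U=\frac1{16}\sum_{\kappa,\epsilon,\eta=\pm1}\kappa\int_{-\infty}^\infty\left(\gd(t+\kappa\beta)\gd(t+\eta\delta)-\frac{\pi^2}4\right)\tanh(t-\epsilon\alpha)\dd t.
\]
The inserted constants cancel in the sum over $\kappa$. Shifting $t$ by $\epsilon\alpha$ and using the oddness of $W$, we obtain $U=\frac14\sum_{\epsilon,\eta}W(\beta+\epsilon\alpha,\eta\delta+\epsilon\alpha)$.
\end{proof}

To evaluate $W$, put
\[
\ell(p)=\log\left|\tanh\frac p2\right|,\qquad E(p)=\int_0^p\frac{t\dd t}{\sinh t}=2\chi_2\left(\tanh\frac p2\right).
\]
We also need a real form of Kummer's function \cite{Le}:
\[
\Lambda(u)=\re\big(\Li_3(u)-\log|u|\Li_2(u)\big)-\tfrac12\log^2|u|\log|1-u|.
\]
It is continuous on $\R$, and $\mathrm{d}\Lambda=-\frac12\log^2|u|\dd\log|1-u|$. Consequently $\Lambda(1/u)=\Lambda(u)+\frac16\log^3|u|$.

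\begin{theorem}\label{Wthm}
We have
\begin{equation}\label{Wp}
\frac{\partial W}{\partial p}=\frac{E(q)+\cosh(p)E(p-q)}{\sinh p},\qquad W(q,q)=4\chi_3\left(\tanh\frac q2\right).
\end{equation}
If $p$ and $q$ are real and nonzero, then
\begin{equation}\label{Wclosed}
\begin{split}
W(p,q)={}&\sum_{\epsilon,\eta=\pm1}\epsilon\eta\left\{\Lambda\left(\frac{1-\epsilon e^p}{1-\eta e^q}\right)-\Lambda\left(\frac{1-\epsilon e^{-p}}{1-\eta e^{-q}}\right)\right\}\\
&+E(p-q)\log\left|\frac{\sinh p}{\sinh q}\right|+E(q)\ell(p)+E(p)\ell(q)-p\,\ell(p)\ell(q).
\end{split}
\end{equation}
\end{theorem}
\begin{proof}
The integral $\int_\R\sech(t)\gd(t+s)\dd t$ vanishes at $s=0$ and has derivative $2s/\sinh s$, so it equals $2E(s)$. The formula for $\partial W/\partial p$ now follows from
\[
\sech(t+p)\tanh(t)=\frac{\sech(t)-\cosh(p)\sech(t+p)}{\sinh p}.
\]
By symmetry the derivative of $W(q,q)$ is $2E(q)/\sinh q$. Since $W(0,0)=0$, this completes Eq.~\eqref{Wp}.

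Next fix $q$, and differentiate the right-hand side of Eq.~\eqref{Wclosed} at a point $p\ne0,q$. Write
\[
s=p-q,\quad r=\log\left|\frac{\sinh p}{\sinh q}\right|,\quad l=\log\left|\frac{1-\epsilon e^p}{1-\eta e^q}\right|,\quad k=\frac1{1-\epsilon\eta e^{-s}}.
\]
The expression in braces has derivative $(\frac12s^2-ls)k-\frac12(l-s)^2$, and
\[
\sum\epsilon\eta\,k=\frac2{\sinh s},\qquad\sum\epsilon\eta\,lk=\frac{s+r}{\sinh s},\qquad\sum\epsilon\eta\,(l-s)^2=-2\ell(p)\ell(q).
\]
The first line therefore has derivative $\ell(p)\ell(q)-sr/\sinh s$. The second line has derivative
\[
\frac{sr}{\sinh s}+E(s)\coth p+\frac{E(q)}{\sinh p}-\ell(p)\ell(q).
\]
The total is $\partial W/\partial p$. The right-hand side is continuous at $p=q$, and also at $p=0$, where the logarithmic singularities cancel. It remains to compare the two sides at $p=q$. With $Q=\tanh(q/2)$, the first line becomes
\[
2\Lambda(Q)-2\Lambda(-Q)=4\chi_3(Q)-2E(q)\ell(q)+q\,\ell(q)^2,
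\]
and the second line cancels the last two terms.
\end{proof}

Eq.~\eqref{Wclosed} gives $W(q,0)=W(0,q)$ on letting $p\to0$. It gives $W$ at complex arguments by analytic continuation.

\begin{corollary}\label{formula}
Suppose that $|B/A|=|F|$ on $\T$, where $F$ has type $(a,b)$. If $av<1$, then Eq.~\eqref{intro} holds. If $av>1$, then
\begin{equation}\label{large}
M(v)=\m(A)+\log\frac{v|a+b|}2+\frac1{\pi^2}\re\sum_\pm\big(W(2\alpha,\alpha\pm\delta)+W(0,-\alpha\pm\delta)\big),
\end{equation}
where $\coth\alpha=av$ and $\cosh\delta=bv/\sqrt{a^2v^2-1}$. On both ranges $M(v)$ is polylogarithmic.
\end{corollary}
\begin{proof}
The function $G(y)=2/(1+y)$ has type $(1,1)$, and Jensen's formula gives
\[
M(v)=\m(A)-\log2+\m\left(vF(x)+G(y)z\right).
\]
Apply Theorem \ref{two} to the pair $vF,G$ when $av<1$, and to the pair $G,vF$ when $av>1$. In each term $W(p,q)$, the quantities $e^p$ and $e^q$ are algebraic in $v$. Eq.~\eqref{Wp} and the symmetry of $W$ exhibit that term as a sum of iterated integrals of logarithmic forms.
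\end{proof}

The value at $av=1$ follows by continuity. For $(a,b)=(0,1)$, Eq.~\eqref{intro} identifies Rogers's measure \eqref{rogers} with $\frac4{\pi^2}W(\sinh^{-1}v,0)$. For $(a,b)=(1,1)$ we have $\beta=\alpha$, the sum collapses to $W(2\alpha,2\alpha)=4\chi_3(v)$, and we recover Eq.~\eqref{vander}.

\section{Half-integrals of logarithmic derivatives}\label{half}

This section contains the obstruction to a closed form. Here $g$ may be any nonconstant rational function, and $c$ any real number. Expand the solutions $x_j(s)$ of $g(x)=s$ as Puiseux series about $s=c$. Let $V_c$ be the $\Q$-span of the differences
\[
\frac{x_j'(s)}{x_j(s)}-\frac{x_k'(s)}{x_k(s)},\qquad\text{where } x_j(c)=x_k(c)\in\C\cup\{\infty\}.
\]
All exponents in these differences exceed $-1$.

\begin{theorem}\label{key}
Suppose that $\phi\in V_c$ is nonzero and that $\I_c\phi$ is polylogarithmic. Then $\sqrt{s-c}\,\phi(s)$ is a rational function, and $g(x)-c$ is a square in $\C(x)$.
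\end{theorem}

Before the proof we interpret $\I_c\phi$ as a period. Let $C_\lambda$ be the smooth projective model of $Y^2=\lambda-g(x)$, and let $\Sigma_\lambda$ be its set of points over $x=0,\infty$. These pointed curves form a smooth family outside a finite set of $\lambda$, to which we add $c$. Let $\Gamma$ be the fundamental group of the complement, based just to the right of $c$. It acts on
\[
H=H_1(C_\lambda-\Sigma_\lambda,\Q)\qquad\text{and}\qquad\bar H=H_1(C_\lambda,\Q)=H/Z,
\]
where $Z$ is spanned by small loops about $\Sigma_\lambda$. Write $\bar\gamma$ for the image of $\gamma$ in $\bar H$.

The form $\omega=\mathrm{d}x/(xY)$ is holomorphic apart from possible simple poles on $\Sigma_\lambda$. The map $\per(\gamma)=\int_\gamma\omega$ takes cycles to germs in $\lambda$, and commutes with $\Gamma$. Let $\mathcal R$ be the complex span of the functions $(\lambda-s_0)^{-1/2}$, where $s_0$ runs over the finite values among $g(0)$ and $g(\infty)$. We write $\equiv$ for congruence modulo $\mathcal R$. The residues of $\omega$ lie in $\mathcal R$, so $\per$ is well defined on $\bar H$ modulo $\mathcal R$.

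We will use four standard results, in the following forms.
\begin{enumerate}
\item[(I)] \emph{Semisimplicity} \cite[4.2.6]{De}. The $\Gamma$-module $\bar H$ is semisimple.
\item[(II)] \emph{Stable reduction and the Picard--Lefschetz formula} \cite[Ch.~X]{ACG}. Some positive power of each local monodromy acts on $H$ by $\gamma\mapsto\gamma+\sum n_k\langle\gamma,\delta_k\rangle\delta_k$. The $\delta_k$ are disjoint simple closed curves, and the $n_k$ are nonzero integers of one sign.
\item[(III)] \emph{The local invariant cycle theorem} \cite{Cl}. In a projective family of curves over a disk with smooth total space, the vanishing cycles span the image of monodromy minus the identity on rational homology.
\item[(IV)] \emph{The theorem of the fixed part} \cite[4.19]{SZ}. Let $\Gamma'\subset\Gamma$ have finite index and act trivially on $Z$, and let $Z_0$ be a subspace of $Z$. Then the $\Gamma'$-invariants of $H/Z_0$ form a mixed Hodge substructure which is independent of $\lambda$.
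\end{enumerate}

Near $\lambda=c$ our family is a double cover, branched along the graph of $g$ and along the poles of $g$ of odd order. These curves are smooth and disjoint, so (III) applies. Near a root of $g=c$ of multiplicity $e$, the family has the equation $Y^2=\lambda-c-\xi^e$. The cycles vanishing there are spanned by the double covers of the paths from $x_k(\lambda)$ through $x_k(c)=x_j(c)$ to $x_j(\lambda)$. Such a cycle has period $\pm2\I_c(x_j'/x_j-x_k'/x_k)$. If the path meets $x=0$ or $x=\infty$ we indent it, which adds an element of $\mathcal R$. Hence
\begin{equation}\label{vanish}
\per\left((\sigma_c-1)\bar H\right)\equiv\I_cV_c.
\end{equation}

\medskip\noindent{\it Proof of Theorem \ref{key}.}
Choose $\gamma\in H$ with $\bar\gamma\in(\sigma_c-1)\bar H$ and $\per(\gamma)\equiv\I_c\phi$. Then $\per(\gamma)$ is polylogarithmic.

We first arrange for $\bar\gamma$ to have a finite orbit. By (I) we can write $\bar H=\bar H'\oplus\bar H''$, where $\bar H'$ consists of all vectors with finite orbit. Since $\bar H'$ is a sum of isotypic components, some $P\in\Q[\Gamma]$ acts as the projection onto it. Consider the $\C[\Gamma]$-module generated by $\per((1-P)\gamma)$ modulo $\mathcal R$. It is a subquotient of $\bar H''\otimes\C$, so by semisimplicity it has no nonzero vector with finite orbit. As its generator is polylogarithmic, Lemma \ref{mono}(a) forces the module to vanish. We may therefore replace $\gamma$ by $P\gamma$, and assume that
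\[
\bar\gamma\in(\sigma_c-1)\bar H'.
\]

Next we show that $\per(\gamma)$ has finitely many branches. Let $\gamma_1\in H$ be any cycle with $\bar\gamma_1\in\bar H'$. The transformation in (II) is unipotent, so it fixes $\bar\gamma_1$. Pairing with $\gamma_1$ gives $\sum n_k\langle\gamma_1,\delta_k\rangle^2=0$. Thus every $\langle\gamma_1,\delta_k\rangle$ vanishes, and the transformation fixes $\gamma_1$ itself. All local monodromies consequently have finite order on the branches of $\per(\gamma)$, and Lemma \ref{mono}(b) applies.

Choose $\Gamma'$ of finite index which fixes $\bar\gamma$, $\per(\gamma)$, and every element of $Z$. Let $Z_0$ be the kernel of $\per$ on $Z$. Then $\gamma$ belongs to the space $L$ of $\Gamma'$-invariants of $H/Z_0$. By (IV), $L$ is a constant mixed Hodge structure. Its weight $-2$ part is $Z/Z_0$, and the quotient has types $(-1,0)$ and $(0,-1)$. Therefore
\[
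L\otimes\C=\mathrm{Fil}^0L+L\otimes\R+(Z/Z_0)\otimes\C.
\]
Forms with at most simple poles on $\Sigma_\lambda$ annihilate $\mathrm{Fil}^0$. Since $\mathrm{Fil}^0L$ does not vary with $\lambda$, its periods vanish identically. Decomposing $i\gamma$, we obtain a \emph{real} cycle $\gamma^*$ with
\[
\per(\gamma^*)\equiv i\per(\gamma).
\]
Let $n$ be the order of $\sigma_c$ on $\bar H'$, and apply $1-\frac1n\sum_{k=0}^{n-1}\sigma_c^k$ to this congruence. This operator fixes $\bar\gamma$ and is divisible by $\sigma_c-1$. By Eq.~\eqref{vanish} there is a $\phi^*$ in the real span of $V_c$ such that
\[
\I_c(\phi^*-i\phi)\in\mathcal R.
\]

A half-integral never contains the term $(\lambda-c)^{-1/2}$. For $s_0\ne c$, the half-integral of $(s-s_0)^{-1}(s-c)^{-1/2}$ is a nonzero multiple of $(\lambda-s_0)^{-1/2}$. Since $\I_c$ is injective, $\sqrt{s-c}\,(\phi^*-i\phi)$ is rational.

Let $\tau$ be an element of the absolute Galois group of $\C(s)$, and define $\varepsilon(\tau)=\pm1$ by its action on $\sqrt{s-c}$. We have shown that
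\[
(\tau-\varepsilon(\tau))\phi^*\dd s=i\,(\tau-\varepsilon(\tau))\phi\dd s.
\]
The left-hand side is a real combination of logarithmic differentials, so its residues are real. The residues on the right are purely imaginary. Hence they all vanish. But $(\tau-\varepsilon(\tau))\phi\dd s$ is a rational multiple of a single logarithmic differential, and without residues it must be zero. Thus $\tau\phi=\varepsilon(\tau)\phi$, which is the first assertion.

Since $\phi\ne0$ lies in the span of the $x_j'/x_j$, the character $\varepsilon$ occurs in the permutation representation on the $x_j$. This action is transitive, so by Frobenius reciprocity $\varepsilon$ is trivial on the stabilizer of $x_1$. In other words, $\sqrt{g(x_1)-c}\in\C(x_1)$.\hfill$\blacksquare$

\section{The classification, and some special cases}\label{class}

We need one more lemma, which recognizes half-plane functions from their distribution.

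\begin{lemma}\label{trace}
Let $X\in\C(x)$ be real on $\T$. Suppose that its poles on $\T$ divide the circle into $n\ge1$ arcs, each of which $X$ maps diffeomorphically onto $\R$. If the distribution of $|X|$ under $\mu$ has a rational density, then $iX$ or $-iX$ is a half-plane function with $a=0$.
\end{lemma}
\begin{proof}
Let $d=\deg X$, and let $y_1(u),\dots,y_d(u)$ solve $X(y)=u$, with $y_1,\dots,y_n$ on the $n$ arcs. Choose signs $\epsilon_k$ which make each term of
\[
h(u)=\frac1{2\pi i}\sum_{k=1}^n\epsilon_k\frac{y_k'(u)}{y_k(u)}
\]
positive. Then $\int_\R h(u)\dd u=1$, and $h(u)+h(-u)$ is rational by hypothesis. It is therefore equal to the average of its conjugates over $\C(u)$. The $y_k$ are all conjugate, so
\[
h(u)+h(-u)=\frac{\epsilon_1+\dots+\epsilon_n}d\big(N(u)+N(-u)\big),
\]
where, by the formula for the product of the roots,
\[
N(u)=\frac1{2\pi i}\sum_{k=1}^d\frac{y_k'(u)}{y_k(u)}=\frac1{2\pi i}\left(\frac1{u-X(0)}-\frac1{u-X(\infty)}\right).
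\]
Here $X(\infty)=\overline{X(0)}$, and $N=0$ if this value is infinite. The integral of $N$ over $\R$ is thus $0$ or $\pm1$. Integrating both sides forces $|\epsilon_1+\dots+\epsilon_n|=d$.

Hence $n=d$ and all the signs agree. The $d$ poles $\omega_k$ on $\T$ are then simple and are the only poles of $X$. By partial fractions,
\[
X(e^{i\theta})=\gamma+\sum_{k=1}^db_k\cot\left(\frac{\theta-\arg\omega_k}2\right),
\]
with $\gamma$ real and the $b_k$ real and of one sign. Multiplying by $\pm i$ gives Eq.~\eqref{F}.
\end{proof}

\begin{theorem}\label{main}
Let $A,B\in\C[x]$ be nonzero, suppose that $|B/A|$ is not constant on $\T$, and let $v_0=\min_\T|A/B|$. The following are equivalent.
\begin{enumerate}
\item[(i)] $M(v)$ is polylogarithmic on some open subinterval of $(v_0,\infty)$.
\item[(ii)] $M(v)$ is polylogarithmic on the intervals left after removing at most one point from $(0,\infty)$.
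\item[(iii)] There is a half-plane function $F$ with $|B/A|=|F|$ on $\T$.
\end{enumerate}
When these conditions hold, $M(v)$ is given by Eq.~\eqref{intro} and Eq.~\eqref{large}.
\end{theorem}
\begin{proof}
Corollary \ref{formula} shows that (iii) implies (ii), which implies (i). Assume (i). By Lemma \ref{deriv}, $D(\lambda)$ is polylogarithmic near some $\lambda_0<\sup_\T g$ which is not a critical value.

We may assume that $\lambda_0>\min_\T g$. Otherwise apply Lemma \ref{var} to the density of $g$ at its minimum. Just to the right of the minimum, $D$ is the average of two continuations of $D$ from the left, so it is polylogarithmic there too.

\emph{Step 1: finding a square.} Let $e^{i\theta_j(s)}$ be the solutions of $g=s$ on $\T$, for $s$ near $\lambda_0$. As $s$ decreases, each $\theta_j$ continues until it reaches a critical point, say at $s=c_j$. Put
\[
c=\max_jc_j,\qquad\psi(s)=\frac1{2\pi}\sum_j|\theta_j'(s)|\quad(c<s\le\lambda_0).
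\]
For $\lambda$ slightly less than $\lambda_0$ we have
\[
D(\lambda)=\int_{g>\lambda_0}\frac{\mathrm{d}\mu}{\sqrt{g-\lambda}}+\int_\lambda^{\lambda_0}\frac{\psi(s)\dd s}{\sqrt{s-\lambda}}.
\]
The right-hand side is analytic on $(c,\lambda_0)$. Near $c$ it differs from the function $K$ of Lemma \ref{var} by a holomorphic function. By Eq.~\eqref{varK}, $\I_c\phi$ is polylogarithmic, where $\phi=2\pi i(\sigma_c-1)\psi$. Since $2\pi i\psi$ is a signed sum of terms $x_j'/x_j$, we have $\phi\in V_c$.

Let $e\ge2$ be the largest multiplicity of $g-c$ at the points $e^{i\theta_j(c)}$. All terms of $\psi$ are positive, so $(s-c)^{1/e-1}$ occurs in $\psi$ with a nonzero coefficient. It then also occurs in $\phi$. Theorem \ref{key} now shows that $\sqrt{s-c}\,\phi$ is rational, whence $e=2$, and that
\[
g=c+X^2,\qquad X\in\C(x).
\]
A square has zeros and poles of even order, so $g-c$ cannot change sign on $\T$. It follows that $c=\min_\T g\ge0$, that $X$ is real on $\T$, and that every $c_j$ equals $c$. Each point $e^{i\theta_j(c)}$ is a simple zero of $X$.

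\emph{Step 2: the arcs which meet the level $\lambda_0$.} Let $\vartheta_j(u)$ solve $X(e^{i\vartheta})=u$, with $\vartheta_j(0)=\theta_j(c)$. The loop $\sigma_c$ changes the sign of $u=\sqrt{s-c}$, so
\[
\rho(u):=\frac1{4\pi}\sum_j\left(|\vartheta_j'(u)|+|\vartheta_j'(-u)|\right)=u\cdot\big((1-\sigma_c)\psi\big)(c+u^2).
\]
By Step 1 this is a rational function. Suppose that some $\vartheta_j(\pm u)$ reaches a critical point of $X$ at a finite $u=u_1>0$, and take the least such $u_1$. Then $\rho$ is unbounded and integrable on $(0,u_1)$, which is impossible for a rational function.

Thus each $\vartheta_j$ maps $\R$ diffeomorphically onto an arc between consecutive poles of $X$. Each of these arcs contains exactly two of the points $e^{i\theta_j(\lambda_0)}$. Hence $\rho$ is the density of $|X|$ on their union.

\emph{Step 3: there are no other arcs.} The arcs of Step 2 contribute
\[
\int_\kappa^\infty\frac{\rho(u)\dd u}{\sqrt{u^2-\kappa^2}}=\int_1^\infty\rho\left(\frac\kappa2\left(t+\frac1t\right)\right)\frac{\mathrm{d}t}t,\qquad\kappa=\sqrt{\lambda-c},
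\]
to $D(\lambda)$. By partial fractions this is polylogarithmic. Let $\Omega$ be the union of the remaining arcs between consecutive poles, and suppose that it is not empty. On $\Omega$ we have $g>\lambda_0$, and $\int_\Omega(g-\lambda)^{-1/2}\dd\mu$ is polylogarithmic by subtraction.

Let $c'=\min_\Omega g$, and let $\psi_1$ be the density of $g$ on $\Omega$ just above $c'$. Each minimum point contributes two branches moving in opposite directions, so $2\pi i\psi_1$ is a nonzero element of $V_{c'}$. Subtracting the two continuations in Lemma \ref{var} shows that $\I_{c'}\psi_1$ is polylogarithmic. By Theorem \ref{key}, $g-c'$ is a square. But $g-c'$ changes sign on $\T$, because $c<c'$ and $g$ is unbounded. Therefore $\Omega$ is empty.

Lemma \ref{trace} now applies to $X$. For the correct sign, $F=\sqrt c\pm iX$ is a half-plane function, and $|F|^2=g$ on $\T$.
\end{proof}

Condition (iii) has a simple description in terms of \cite{LN}. If $F$ has type $(a,b)$, then $\xi=(a+b-F)/(F-a+\bar b)$ is a finite Blaschke product vanishing at $0$, and
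\[
F=a+\frac{b-\bar b\,\xi}{1+\xi}.
\]
So, up to changes which preserve $|B/A|$, every pair in Theorem \ref{main} comes from a pair with $A=1+x$ and $\deg B\le1$ by the substitution of Lal\'in and Nair.

Boyd's numerical search concerned products of cyclotomic polynomials (see \cite{LN}). In that class, the formulas of Rogers and Vandervelde are the only ones which hold on an interval.

\begin{corollary}
Let $A$ and $B$ be coprime real polynomials, not both constant, with all their zeros on $\T$. Then $M(v)$ is polylogarithmic on some subinterval of $(v_0,\infty)$ in exactly two cases.
\begin{enumerate}
\item[(a)] The zeros of $A$ and $B$ are simple, equal in number, and alternate around $\T$. After rescaling $v$, the function $M(v)-\m(A)$ is the measure in Eq.~\eqref{rogers}.
\item[(b)] $B$ is constant and $A$ is a constant multiple of $1\pm x^n$. After rescaling $v$, the function $M(v)-\m(A)$ is the measure in Eq.~\eqref{vander}.
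\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that $|B/A|=|F|$ on $\T$. Neither function has zeros or poles in the open disk, so $B/A=\zeta F$ with $|\zeta|=1$.

If $a=0$, then $F/i$ is monotone between its poles on $\T$, so its zeros and poles alternate. The half-plane $\{\zeta w:\re w>0\}$ is stable under conjugation, because $A$ and $B$ are real. Hence $\zeta$ and $b$ are real, and Eq.~\eqref{intro} gives (a). Conversely, if the zeros alternate, then a constant multiple of $B/A$ is real on $\T$ and changes sign exactly once between consecutive poles. Its coefficients $b_k$ in Eq.~\eqref{F} then have one sign, and (iii) holds.

If $a>0$, then $F$ has no zeros on $\T$, so $B$ is constant. Now $2a/F-1$ is a polynomial of modulus one on $\T$, hence a monomial. This gives (b), and the converse is immediate.
\end{proof}

For example, $\m\left((1+x)^2+v(1-x)(y+z)\right)$ and $\m\left((1+x)^2+v(y+z)\right)$ are not polylogarithmic on any interval of positive $v$.

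\section{Conclusion}

Theorem \ref{main} finds all polylogarithmic formulas for the family \eqref{M}, with no restriction on the degrees or coefficients of $A$ and $B$. It is a statement about functions of $v$, and it does not exclude special evaluations at isolated values of $v$.

We have not classified the larger families $\m(R(x)+vS(y)z)$ and $\m(A(x)+B(x)y+vC(x)z)$, although Theorem \ref{two} supplies examples for the first. Our proof uses the factor $y+z$ to turn the second derivative into a half-integral, which can be inverted. An extension to these families would need a replacement for that step.

\end{document}
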